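\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hel}{\mathsf{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Reg}{\mathrm{Reg}}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Universal Reinforcement Learning:\\ The Price of Unknown Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent controls an environment whose next observation depends on the last $K$ observations and actions. It knows neither $K$ nor the transition kernel. Farias, Moallemi, Van Roy and Weissman showed that the optimal average cost can be attained in the limit. We determine the exponential rate at which the regret must grow with $K$. For observation and action alphabets $\X$ and $\A$, let $\rho=\min\{\max(|\A|,|\X|),\,|\A|\sqrt{|\X|}\}$. We give one algorithm whose regret over $T$ steps is of order $H\rho^K\sqrt T$, up to logarithmic factors, where $H$ is the span of the bias. The bound holds once $T$ exceeds a fixed polynomial in the number of contexts, the span and a hitting time. We also prove that no algorithm can replace $\rho$ by a smaller base. An agent that knows $K$ achieves the base $\sqrt{|\X||\A|}$, so ignorance of $K$ leaves this base unchanged exactly when $|\X|=|\A|$.
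\end{abstract}

\begin{IEEEkeywords}
Reinforcement learning, average cost, regret, Markov order, model selection, hypothesis testing.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{uppose} that at each time $t$ an agent sees a symbol $X_t\in\X$, answers with an action $A_t\in\A$, and pays $g_t=g(X_t,A_t,X_{t+1})$. The alphabets are finite, each has at least two symbols, and the cost function is known. The environment has finite memory:
\begin{equation}\label{eq:kernel}
\Pr(X_{t+1}=x\mid X^t,A^t)=P\big(x\mid X^t_{t-K+1},A^t_{t-K+1}\big).
\end{equation}
The agent is told neither the kernel $P$ nor the order $K$.

Farias, Moallemi, Van Roy and Weissman \cite{FMVW} introduced the active LZ algorithm for this problem. Their main theorem states that its average cost converges almost surely to the optimum $\lambda^*$. The discount factor and exploration rate in that theorem depend on the environment, and the fraction of suboptimal actions is bounded only by a power of $1/\log T$. They ask for bounds on the rate of convergence.

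We study the regret $\Reg_T=\sum_{t\le T}(g_t-\lambda^*)$. Let $N_K=(|\X||\A|)^K$ be the number of contexts, and let $H$ be the span of the bias function. Define
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
|\A| & \text{if } |\X|\le|\A|,\\
|\X| & \text{if } |\A|\le|\X|\le|\A|^2,\\
|\A|\sqrt{|\X|} & \text{if } |\X|\ge|\A|^2 .
\end{cases}
\end{equation}
Our algorithms use no information about the environment. Writing $\tilde O$ to hide powers of $\log T$, we prove three results.
\begin{enumerate}
\item Under the assumption of \cite{FMVW} alone, regret $\tilde O(HN_K\sqrt T)$ is achievable (Theorem~\ref{th:general}).
\item Regret $\tilde O(H\rho^K\sqrt T)$ is achievable once $T$ exceeds a fixed polynomial in $N_K$, $H$ and a hitting time $\tau$ (Theorem~\ref{th:main}). The hitting time is finite for every weakly accessible kernel.
\item The base $\rho$ cannot be lowered, for any pair of alphabet sizes (Theorem~\ref{th:lower}).
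\end{enumerate}

\begin{example}[Rock-Paper-Scissors]
In the running example of \cite{FMVW}, the agent plays against an opponent with finite memory. Here $|\X|=|\A|=3$, so $\rho^K=3^K=\sqrt{N_K}$. Our bound has the same dependence on $K$ and $T$ as the bounds for an agent that is told the opponent's memory.
\end{example}

The constant $\rho$ comes from a testing problem. An agent that uses a short memory must check, without learning a longer model, that it is not missing anything. A deterministic feedback rule of $K$ steps samples about $|\X|^K$ contexts at once. A random such rule overlaps the optimal one in a branching process with mean $|\X|/|\A|$. Checking the sampled contexts one by one therefore takes effort $\max(|\A|,|\X|)^K$. Pooling them in a chi-square statistic takes effort $|\A|^K|\X|^{K/2}$. The smaller of the two is $\rho^K$. Most of our work goes into running these tests along a single trajectory while staying nearly optimal.

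When $K$ is known, the problem is a Markov decision process. If it is weakly communicating, regret $\tilde O(\sqrt{HN_KT})$ plus lower-order terms is achievable \cite{ZJ,BZ,ZZC}. Unknown $K$ is a case of selecting a state representation. Regret $\tilde O(T^{2/3})$ was obtained in \cite{MMR} for finitely many representations and in \cite{NMRO} for countably many. Regret $\tilde O(\sqrt T)$ was obtained in \cite{OMS,OMR,OPLFM}, with constants that involve the diameter. For example, \cite[Theorem~4]{OMR} gives $\tilde O(D^2N_K^{3/2}\sqrt T)$ for diameter $D$, times a factor depending on the number of representations. The closest work is that of Masoumian and Wright \cite{MW}. For opponents with unknown memory they obtain $\tilde O((HN_K)^{3/2}\sqrt T)$, given upper bounds on $K$ and $H$, and they show that some exponential dependence on $K$ is necessary. Our results lower the base from $(|\X||\A|)^{3/2}$ to its optimal value. That model selection can have a price was known for bandits \cite{ZN,MZ}.

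We use several known ideas. Our first algorithm follows the penalized optimism of \cite{BT,OMS} and retires models that miss their promises, as in \cite{OMS,PDGB}. Its variance analysis is of the kind used in \cite{ZJ,ZZC}. Detecting misspecification faster than one can learn is the idea behind \cite{FKL}. Our tests use the design principle of Kiefer and Wolfowitz \cite{KW}, Kuhn's behavioral strategies \cite{Kuhn}, the second moment method on trees \cite{Lyons}, and Levin's way of dividing effort among scales (see \cite{Gold}). The chi-square statistic and the random signs in the lower bound come from goodness-of-fit testing \cite{IS}.

Section~\ref{sec:form} fixes the model, and Section~\ref{sec:scheme} describes the algorithms. Section~\ref{sec:analysis} proves the upper and lower bounds. Section~\ref{sec:concl} lists what remains open.

\section{Problem Formulation}\label{sec:form}

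We rescale the cost so that $g\in[0,1]$. The \emph{state} of order $j$ at time $t$ is $S_t=(X^t_{t-j+1},A^{t-1}_{t-j+1})$, and the \emph{cell} of order $j$ is $Z_t=(S_t,A_t)$. There are $N_j$ cells of order $j$. A function of short states or cells is applied to longer ones through their most recent entries. In particular, a kernel of order $j$ also has every larger order. For a kernel $Q$ and a function $h$ on states, let $Q[g+h](z)$ be the mean of $g_t+h(S_{t+1})$ under $Q$, given $Z_t=z$.

We keep the assumption of \cite{FMVW} throughout.

\begin{assumption}\label{as:gain}
All initial states have the same optimal average cost $\lambda^*$.
\end{assumption}

Under this assumption the Bellman equation
\begin{equation}\label{eq:bellman}
\lambda^*+h^*(s)=\min_a P[g+h^*](s,a)
\end{equation}
has a solution \cite[Chapter~9]{Put}. Let $H\ge1$ be such that some solution takes values in $[0,H]$, and let $\mu^*$ be a stationary policy attaining the minimum.

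Let $\tau$ be the least number such that some state of order $K$ can be reached from every state, by a suitable policy, in expected time at most $\tau$. If there is no such state, put $\tau=\infty$. The hitting time $\tau$ is at most the diameter, and it is finite under weak accessibility.

The algorithms are given the horizon $T$; Corollary~\ref{co:as} removes this. They act arbitrarily for the first $\lceil\log T\rceil$ steps, so that all windows they use are defined.

Constants $C$, $c$, $T_0$, and those hidden in $\lesssim$, depend only on $|\X|$ and $|\A|$. We always assume $T\ge T_0$, and put
\[
\ell=\lceil\log^2T\rceil .
\]
Thus $\ell$ exceeds any fixed multiple of $\log T$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $T^{-50}$. We use fewer than $T^{40}$ such events, and combine them without comment. Note that $N_j\le\rho^{2j}$ and $\rho^j\le N_j$.

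\section{A Universal Scheme}\label{sec:scheme}

\subsection{Penalized Optimism}

Let $\Hel(p,q)=\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2$ be the squared Hellinger distance. Given a set of past time steps, let $n_j(z)$ be the number of visits to the cell $z$ of order $j$, and let $\hat p_z$ be the empirical law of the next observation. A kernel $Q$ of order $j$ is \emph{$j$-plausible} if $\Hel(Q(\cdot|z),\hat p_z)\le\ell/n_j(z)$ at all visited cells. Put $u_j(z)=\min\{1,\ell/n_j(z)\}$. Any two $j$-plausible kernels satisfy
\begin{equation}\label{eq:plaus}
\Hel\big(Q(\cdot|z),Q'(\cdot|z)\big)\le4u_j(z),\qquad
\|Q(\cdot|z)-Q'(\cdot|z)\|_1\le4\sqrt{u_j(z)} .
\end{equation}
For $j\ge K$, the observations following successive visits to a cell are independent draws from $P(\cdot|z)$. By the method of types \cite{CT}, $P$ is then $j$-plausible at all times w.h.p.

\medskip\noindent\textbf{Algorithm 1} (horizon $n\le T$). The candidates are the pairs $(k,\hat H)$ with $\hat H\in\{1,2,4,\dots\}$ and $\hat HN_k\le\sqrt n$. Each has the penalty $\mathrm{pen}=\hat HN_k/\sqrt n$ and an account that starts at zero. Repeat the following, using only data from the present call.
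\begin{enumerate}
\item Minimize $\lambda+\mathrm{pen}$ over all unretired candidates $(k,\hat H)$, all $k$-plausible $Q$, all $\lambda\in[0,1]$, and all policies $\mu$ and $[0,\hat H]$-valued functions $h$ on states of order $k$, subject to
\begin{equation}\label{eq:cert}
Q[g+h](s,\mu(s))\le\lambda+h(s)\quad\text{for all }s .
\end{equation}
\item Follow $\mu$, adding $g_t-\lambda-\mathrm{pen}$ to the candidate's account at each step. Stop when some count $n_k(z)$ has doubled or become positive. Also stop, and retire the candidate, if its account exceeds $\ell^2\sqrt n$.
\end{enumerate}
If no candidate is left, act arbitrarily.

\subsection{Homing}

For the main algorithm, put
\[
\Gamma=T^{1/1000},\qquad R=\lceil\Gamma^{23}\rceil,\qquad \bar K=\max\{j:N_j\le\Gamma\}.
\]
To \emph{home} to a state $s$ of order $\bar K$, run Algorithm~1 with the cost $\mathbb{I}\{S_t\ne s\}$, using only candidates of order $\bar K$, and stop on reaching $s$. A \emph{sweep} homes to each state of order $\bar K$ in a fixed order, with horizon $\lceil\Gamma^7\rceil$ for each.

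The main algorithm begins with $\lceil\Gamma^3\rceil$ sweeps. The state in which the largest number of them end is the \emph{anchor}. All later homing is to the anchor, with horizon $R$.

\subsection{Models and Episodes}

The candidates of the main algorithm are the pairs $(k,\hat H)$ with $k\le\bar K$ and $\hat H\in\{1,2,4,\dots\}$, $\hat H\le2\Gamma$. A candidate is run in phases, indexed by an accuracy $\gamma$, with the parameters
\[
b=\hat H\rho^k\sqrt T,\qquad B=b/N_k,\qquad \bar B=b/N_{\bar K},\qquad L=R/\gamma,\qquad M=\lceil b/R\rceil .
\]
We call $b$ the budget. We will always have $b/(2T)\le\gamma\le1$, so
\begin{equation}\label{eq:params}
B\ge\bar B\ge\sqrt T/\Gamma,\qquad \hat H^2/B\le b/T\le2\gamma,\qquad L\le2R\sqrt T .
\end{equation}

A \emph{model} is a kernel $Q$ of order $k$ that is both $k$-plausible and $\bar K$-plausible, together with a solution $(\lambda_Q,h_Q)$ of its Bellman equation with $0\le h_Q\le\hat H$. Its \emph{gap} is
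\[
\Delta(s,a)=Q[g+h_Q](s,a)-h_Q(s)-\lambda_Q\in[0,2\hat H].
\]
The \emph{greedy} policy takes actions of gap zero.

An \emph{episode} homes to the anchor and then follows a policy. Counting time from the arrival at the anchor, it accumulates
\[
G=\sum_t\Delta(Z_t),\qquad U=\sum_tu_k(Z_t),\qquad \bar U=\sum_tu_{\bar K}(Z_t),\qquad \Psi=BU+\bar B\bar U ,
\]
with counts frozen at the time $Q$ was chosen. After each step, an independent clock ends the episode with probability $1/L$. Otherwise, the episode is \emph{cut} if $G\ge T^{1/4}$, or $\bar U\ge1$, or $t\ge L\ell$. Let $\sigma$ be its length. Then $G\le2T^{1/4}$ and $U\le\bar U\le2$. Since the clock is memoryless, under any kernel
\begin{equation}\label{eq:cut}
\E\sigma=L\big(1-\Pr(\text{cut})\big),\qquad \Pr(\text{cut})\le T^{-1/4}\,\E G+\E\bar U+e^{-\ell/2}.
\end{equation}
We write $\E_P$ and $\E_Q$ for expectations over one episode. The model is \emph{ripe} if
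\begin{equation}\label{eq:ripe}
\E_Q\Psi\le\E_QG+R\quad\text{for every policy.}
\end{equation}
In a ripe model, a policy that looks cheap meets little uncertainty.

\subsection{Testing a Longer Memory}

Fix a ripe model and an order $K'$ with $k<K'\le\bar K$. Put $m=K'-k+1$.

A \emph{plan} is a deterministic rule that chooses $m$ consecutive actions from the observations received since it started. A \emph{move} is a plan or a single action. Run a policy that proceeds by moves under $Q$, from the anchor until the clock rings, ignoring cuts. Its \emph{flow} $f(s,\nu)$ is the expected number of times it starts the move $\nu$ in the state $s$ of order $k$. Its expected total gap $c(f)$ is linear in $f$. As in any discounted decision problem \cite[Section~6.9]{Put}, the flows form a polytope, defined by the balance equations. Each vertex is the flow of a \emph{routine}, which assigns one move to each state of order $k$.

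A \emph{node} of depth $j\in\{1,\dots,m\}$ is a cell $v$ of order $k+j-1$. We read it as a state of order $k$, its \emph{root}, followed by $j$ actions interleaved with $j-1$ observations. Let $q(v)$ be the probability of those observations under $Q$. The nodes of depth $m$ are the \emph{leaves}; they are the cells of order $K'$.

A plan \emph{contains} $v$ if it takes the actions of $v$ on receiving the observations of $v$. For $v$ with root $s$, let $w_f(v)$ be the sum of $f(s,\nu)$ over plans containing $v$. Let $w_f(s)$ be the sum over all plans. On average, plans reach $v$ exactly $w_f(v)q(v)(1-1/L)^{j-1}$ times. Also $\sum_sw_f(s)\le L$.

\emph{The design.} Give a node of depth $j$ the weight
\[
\omega(v)=\begin{cases}
|\X|^{m-j}\,q(v)&\text{if }|\X|\le|\A|^2,\\
|\X|^{(m-1)/2}\,q(v)\,\mathbb{I}\{j=m\}&\text{if }|\X|>|\A|^2 .
\end{cases}
\]
The values $q(v)$ at depth $j$ sum to $N_k|\A|^{j-1}$. Hence $\sum_v\omega(v)\le\Omega$, where $\Omega=mN_k\rho^{m-1}$. Choose a flow $\bar f$ that maximizes $\sum_v\omega(v)\log w_f(v)$ subject to $c(f)\le R$, omitting nodes at which $w_f$ vanishes for all such flows. Write $\bar w=w_{\bar f}$. The first-order condition gives, with $0/0=0$,
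\begin{equation}\label{eq:design}
\sum_v\omega(v)\,\frac{w_f(v)}{\bar w(v)}\le\Omega\qquad\text{whenever }c(f)\le R .
\end{equation}

For each root $s$, let $\Pi_s$ be the following law on plans. The first action is $a$ with probability $\bar w(s,a)/\bar w(s)$. After node $v$ and observation $x$, the action is $a$ with probability $\bar w(v,x,a)/\bar w(v)$. All these choices are independent.

Replace $\bar f(s,\nu)$ by $\bar w(s)\Pi_s(\nu)$ for each plan $\nu$. This leaves $\bar w$ unchanged. Both the cost and the balance equations depend on the plans only through $\bar w$, so $\bar f$ is still a flow with $c(\bar f)\le R$. Now write it as a convex combination $\bar f=\sum_i\alpha_if_i$ of flows of routines. Put $w_i=w_{f_i}$, $c_i=c(f_i)$ and $d_i(z)=w_i(z)q(z)$.

\emph{The test.} For each $r\in\{1,2,4,\dots\}$ with $r\le\Gamma^4$, draw $r\ell$ routines independently from $\alpha$. Skip those with $c_i>2rR$, and run each of the others for $\lceil M/r\rceil$ episodes.

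In a run of routine $i$, call a leaf \emph{frequent} if $d_i(z)\ge L/\Gamma^6$, and put $n'(z)=\lceil Md_i(z)/(16r)\rceil$. The test fails if some frequent leaf is visited fewer than $2n'(z)$ times. Otherwise, let $\hat p_z$ and $\hat p'_z$ be the empirical laws of the next observation over the first and the second $n'(z)$ visits. The test also fails if
\begin{equation}\label{eq:test}
F:=\sum_z\kappa(z)n'(z)\big\langle\hat p_z-Q(\cdot|z),\,\hat p'_z-Q(\cdot|z)\big\rangle>32\sum_z\kappa(z)n'(z)u_k(z)+\ell\sqrt J
\end{equation}
for one of the following weight functions $\kappa$. The sums are over frequent leaves.
\begin{itemize}
\item If $|\X|\le|\A|^2$, then $J=1$ and $\kappa$ is the indicator of any one leaf.
\item If $|\X|>|\A|^2$, then $J=|\X|^{m-1}$ and there is one $\kappa$ for each root $s$. It vanishes on leaves with other roots, and on leaves with root $s$ it is
\begin{equation}\label{eq:kappa}
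\kappa(z)=\min\Big\{1,\ \frac{\sqrt J}{M|\A|^m\,\bar w(z)\,u_k(z)}\Big\}.
\end{equation}
\end{itemize}
In both cases the sums have at most $J$ nonzero terms.

\subsection{The Main Algorithm}

\noindent\textbf{Algorithm 2.} Find the anchor. Take the candidates in order of increasing budget. For each, set $\bar\lambda=1$ and run the phases $\gamma=1,\frac12,\frac14,\dots$, down to the first with $\gamma\le b/T$. A phase has four steps.
\begin{enumerate}
\item \emph{Explore.} Using the data from this phase's exploration episodes, choose a model with the least $\lambda_Q$. If it is not ripe, run one episode of a policy that violates \eqref{eq:ripe}, and repeat. Otherwise freeze the model and the counts.
\item \emph{Test} every order $K'$ with $k<K'\le\bar K$.
\item \emph{Exploit.} Run $\ell M$ episodes of the greedy policy.
\item Replace $\bar\lambda$ by $\min\{\bar\lambda,\lambda_Q+\ell\gamma\}$.
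\end{enumerate}
The \emph{account} of a phase is the sum of $g_t-\bar\lambda+4\ell\gamma$ over its steps so far, homing included. Discard the candidate as soon as no model exists, a test fails, the account exceeds $\ell^5b$, or the last phase ends. If homing to the anchor ever fails, or no candidate is left, run Algorithm~1 for the remaining time.

\section{Analysis}\label{sec:analysis}

The analysis of Algorithm~2 has two parts. A correct candidate is never discarded. An incorrect candidate that passes its tests has $\lambda_Q$ not much above $\lambda^*$, and so does little harm.

\subsection{Preliminaries}

We use Freedman's inequality \cite{Fre} in this form. If $\xi_t$ are martingale differences with $|\xi_t|\le1/\theta$, then w.h.p.\ all partial sums satisfy
\[
\sum\xi_t\le\theta\sum\Var(\xi_t\mid\text{past})+C\theta^{-1}\log T .
\]
Consequently, for adapted variables in $[0,F]$, their sum and the sum of their conditional means are each at most twice the other plus $CF\log T$.

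For any kernel $Q'$, number $\lambda$ and function $h$,
\begin{equation}\label{eq:dp}
g_t-\lambda=\big(Q'[g+h](Z_t)-h(S_t)-\lambda\big)+\big(g_t+h(S_{t+1})-Q'[g+h](Z_t)\big)+\big(h(S_t)-h(S_{t+1})\big).
\end{equation}
Under $Q'$ the second term is a martingale difference, and the third telescopes.

The next lemma is standard; for (ii), compare \cite{Jay}. Appendix~\ref{app:hel} gives a short proof.

\begin{lemma}\label{le:hel}
(i) Let $0\le f\le F$ and $\Hel=\Hel(p,q)$. Then $|pf-qf|\le2\sqrt{\Hel\,\Var_pf}+F\Hel$ and $pf\le2\,qf+2F\Hel$.

(ii) For any policy, the squared Hellinger distance between the laws of an episode under $P$ and under $Q$ is at most $10\,\E\sum_{t\le\sigma}\Hel(P(\cdot|Z_t),Q(\cdot|Z_t))$. Here $\E$ may be either $\E_P$ or $\E_Q$.
\end{lemma}

\begin{lemma}\label{le:alg1}
Suppose that $P$ has order $K$ and satisfies \eqref{eq:cert} for some $\mu$, some $\lambda\in[0,1]$ and some $h$ with values in $[0,H]$, where $H\ge1$. Then w.h.p.\ Algorithm~1 has
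\[
\sum_{t\le n}(g_t-\lambda)\le(2HN_K+\ell^3)\sqrt n .
\]
This also holds for the homing cost, with $K=\bar K$.
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:alg1}. \end{IEEEproof}

Applying the lemma to \eqref{eq:bellman} gives our first result.

\begin{theorem}\label{th:general}
Under Assumption~\ref{as:gain}, with probability at least $1-T^{-2}$, Algorithm~1 has
\[
\Reg_T\le2HN_K\sqrt T+C\sqrt T\log^6T .
\]
\end{theorem}

From now until Theorem~\ref{th:main} we assume $N_K\le\Gamma$ and $H\le\Gamma$. In particular, $K\le\bar K$.

\begin{lemma}\label{le:home}
If $\tau\le\Gamma$, then w.h.p.\ homing to the anchor never fails.
\end{lemma}
\begin{IEEEproof}
Suppose that a target state of order $\bar K$ can be reached from every state $s$ in least expected time $t(s)\le t_0$. For the homing cost, \eqref{eq:cert} holds with $Q=P$, $\lambda=t_0/(t_0+1)$ and $h(s)=t(s)/(t_0+1)$. If the target is missed for $n$ steps, the sum in Lemma~\ref{le:alg1} equals $n/(t_0+1)$. So homing succeeds w.h.p.\ when $\sqrt n>3\Gamma(t_0+1)$.

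Take the state in the definition of $\tau$, and continue from it with $\bar K-K$ fixed actions. Some string of observations then has probability at least $|\X|^{-\bar K}$. The resulting state $s_0$ of order $\bar K$ has $t_0\le(\tau+\bar K)|\X|^{\bar K}\le\Gamma^2$. Hence, from any start, a sweep succeeds in homing to $s_0$ w.h.p. The rest of the sweep then has a law that does not depend on the past.

The end states of the sweeps may thus be treated as independent draws from one law. By Hoeffding's inequality, the most frequent of them has probability at least $1/(2\Gamma)$ w.h.p. Repeating sweeps therefore reaches the anchor from any state in expected time at most $\Gamma^{10}$. The first paragraph now applies with $n=R$.
\end{IEEEproof}

The remaining lemmas concern the time before any failure of homing. Put $e(z)=\|P(\cdot|z)-Q(\cdot|z)\|_2$.

\begin{lemma}\label{le:stat}
Suppose that $K\le K'$. Then w.h.p.\ every statistic in \eqref{eq:test} satisfies $|F-\bar F|\le\bar F/2+\ell\sqrt J$, where $\bar F=\sum_z\kappa(z)n'(z)e(z)^2$.
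\end{lemma}
\begin{IEEEproof}
Draw in advance the observations that follow successive visits to each leaf during the run. For a symbol $x$, put $\xi_z=\sqrt{n'(z)}\,(\hat p_z(x)-P(x|z))$, and define $\xi_z'$ likewise from $\hat p_z'$. These variables are independent, centered and sub-Gaussian. The contribution of $x$ to $F-\bar F$ is
\[
\sum_z\kappa(z)\xi_z\xi'_z+\sum_z\kappa(z)\sqrt{n'(z)}\,\big(P(x|z)-Q(x|z)\big)(\xi_z+\xi'_z).
\]
W.h.p.\ the second sum has absolute value $\lesssim\sqrt{\bar F\log T}$, and every $|\xi_z|\lesssim\sqrt{\log T}$. Given the $\xi_z$, the first sum then has absolute value $\lesssim\sqrt J\log T$ w.h.p. Sum over $x$ and use the inequality of arithmetic and geometric means.
\end{IEEEproof}

\subsection{A Correct Candidate Survives}

\begin{lemma}\label{le:survive}
If $K\le k$ and $H\le\hat H$, then w.h.p.\ the candidate $(k,\hat H)$ is not discarded before time $T$.
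\end{lemma}
\begin{IEEEproof}
The true kernel is a model, so a model always exists and $\lambda_Q\le\lambda^*$. Fix a phase. An episode interrupted by the horizon is treated as if it were completed.

By \eqref{eq:plaus} and Lemma~\ref{le:hel}(ii), the two laws of an episode are at squared Hellinger distance $\lesssim\min\{\E_PU,\E_QU\}$. Since $BU\le\Psi$ and $G+\Psi\lesssim B$, Lemma~\ref{le:hel}(i) gives, for every policy,
\begin{equation}\label{eq:transfer}
\E_P[G+\Psi]\lesssim\E_Q[G+\Psi],\qquad \E_Q\Psi\lesssim\E_P\Psi .
\end{equation}

\emph{Exploration.} A cell with count $n$ at the start of an episode is visited at most $\max\{1,n\}$ times in it, because $U\le\bar U\le2$ and a step with $u_{\bar K}=1$ ends the episode. Summing over the exploration episodes, we get $\sum U\lesssim N_k\ell\log T$ and $\sum\bar U\lesssim N_{\bar K}\ell\log T$. So $\sum\Psi\lesssim\ell^2b$. By Freedman's inequality and \eqref{eq:transfer}, also $\sum\E_Q\Psi\lesssim\ell^2b$.

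Each exploration episode has $\E_QG+R<\E_Q\Psi$. Hence there are $\lesssim\ell^2M$ of them, and their total of $\E_P[G+\Psi]$ is $\lesssim\ell^2b$.

\emph{Testing and exploitation.} By \eqref{eq:ripe} and \eqref{eq:transfer}, an episode of routine $i$ has $\E_P[G+\Psi]\lesssim c_i+R$. A greedy episode has $\E_P[G+\Psi]\lesssim R$. For each $K'$ and $r$, the drawn values $c_i\mathbb{I}\{c_i\le2rR\}$ are independent, have mean at most $R$, and are bounded by $2rR$. Their sum is $\lesssim r\ell R$ w.h.p. There are at most $\ell$ pairs $(K',r)$.

Altogether the phase has $\lesssim\ell^2M$ episodes, lasts $\lesssim\ell^3b/\gamma$ steps, and w.h.p.\ has
\begin{equation}\label{eq:load}
\sum(G+\Psi)\lesssim\ell^2b .
\end{equation}

\emph{The tests pass.} A routine that is run has $c_i+R\lesssim\Gamma^{27}$. By \eqref{eq:params}, \eqref{eq:cut} and \eqref{eq:ripe}, its probability of being cut under $Q$ is at most $T^{-1/5}$. The same bound holds for the squared Hellinger distance between its two laws.

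Under $Q$, a frequent leaf is visited on average at least $d_i(z)/2-LT^{-1/5}$ times per episode. By Lemma~\ref{le:hel}(i) and $\sigma\le2L\ell$, the average under $P$ is at least $d_i(z)/5$. Since $M/r\ge T^{2/5}$, a Chernoff bound gives at least $Md_i(z)/(6r)\ge2n'(z)$ visits w.h.p. Finally, $e^2\le16u_k$ by \eqref{eq:plaus}, so Lemma~\ref{le:stat} rules out \eqref{eq:test}.

\emph{The level $\bar\lambda$.} By \eqref{eq:plaus} and \eqref{eq:params},
\begin{equation}\label{eq:moderr}
\big|P[g+h_Q]-Q[g+h_Q]\big|\le4\hat H\sqrt{u_k}\lesssim Bu_k+\gamma .
\end{equation}
Consider a greedy episode of the ripe model, and apply \eqref{eq:dp} with $Q'=P$. Using $(\lambda_Q,h_Q)$ gives $\E_P\sum(g_t-\lambda_Q)\lesssim R+\gamma\E_P\sigma$. Using $(\lambda^*,h^*)$ gives $\E_P\sum(g_t-\lambda^*)\ge-H$. By \eqref{eq:cut}, $\E_P\sigma\ge L/2$. Hence $\lambda^*-\lambda_Q\lesssim\gamma$, and so $\bar\lambda\ge\lambda^*$ in every phase.

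\emph{The account.} Apply \eqref{eq:dp} with $Q'=P$ and the current $(\lambda_Q,h_Q)$ in each episode, and use \eqref{eq:moderr}. Homing and telescoping add $\lesssim R$ per episode. The martingale terms add $\lesssim\hat H\sqrt{T\log T}\le\ell b$ in all. Since $\lambda_Q\le\lambda^*\le\bar\lambda$, the bound \eqref{eq:load} and the length of the phase show that the account stays below $C\ell^4b<\ell^5b$.

\emph{The last phase.} Here $ML\ge b/\gamma\ge T$. Each greedy episode lasts at least $L/2$ steps with probability at least $1/4$. So w.h.p.\ the $\ell M$ greedy episodes outlast the horizon.
\end{IEEEproof}

\subsection{Approximating Transition Probabilities}

Now let the candidate be arbitrary, and fix a ripe model. We show that passing the tests forces $Q$ to be close to $P$ along the optimal policy. First we bound the chance that a random plan meets a given set of leaves.

\begin{lemma}\label{le:hit}
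Let $\mathcal Z$ be a set of leaves with root $s$ and with $\bar w>0$. Let $\varphi\ge0$ be a function on $\mathcal Z$, and let $\varphi(v)$ be its sum over the leaves that extend $v$. If $p$ is the $\Pi_s$-probability that a plan contains a leaf of $\mathcal Z$, then
\[
\Big(\sum_{z\in\mathcal Z}\varphi(z)\Big)^2\le p\,\bar w(s)\sum_v\frac{\varphi(v)^2}{\bar w(v)} .
\]
\end{lemma}
\begin{IEEEproof}
A random plan $\nu$ contains $v$ with probability $\pi(v)=\bar w(v)/\bar w(s)$. Let $W=\sum_z\varphi(z)\mathbb{I}\{z\in\nu\}/\pi(z)$, so that $\E W=\sum_z\varphi(z)$. Two leaves that first differ in an action cannot both lie in $\nu$. For any other pair $z,z'$, with deepest common node $v$, both lie in $\nu$ with probability $\pi(z)\pi(z')/\pi(v)$. Thus $\E W^2\le\sum_v\varphi(v)^2/\pi(v)$. Now use $(\E W)^2\le p\,\E W^2$.
\end{IEEEproof}

For an episode of the optimal policy $\mu^*$, put
\[
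G^*=\E_QG,\qquad \beta=R/(G^*+R).
\]
Ripeness gives
\begin{equation}\label{eq:beta}
\beta\,\E_QU\le R/B,\qquad \beta\,\E_Q\bar U\le R/\bar B .
\end{equation}

\begin{lemma}\label{le:approx}
Let $m=\max\{1,K-k+1\}$ and $\Omega=mN_k\rho^{m-1}$. W.h.p., if the tests of the phase are passed, then an episode of $\mu^*$ satisfies
\[
\beta\,\E_Q\sum_{t\le\sigma}e(Z_t)\lesssim m+\ell^2\sqrt{L\Omega/M}.
\]
\end{lemma}
\begin{IEEEproof}
If $K\le k$, then $e^2\le16u_k$. By Cauchy--Schwarz and \eqref{eq:beta}, the left side is $\lesssim\sqrt{LR/B}\lesssim\sqrt{LN_k/M}$. So let $K>k$, and consider the test of order $K'=K$. Write $u=u_k$.

\emph{A flow for comparison.} For a leaf $z$, let $d^*(z)$ be $\beta$ times the expected number of times $t\in[m,\sigma]$ at which $Z_t=z$, under $Q$ and $\mu^*$. The first $m-1$ steps contribute $\lesssim m$, so it suffices to bound $\sum_zd^*(z)e(z)$.

Consider the following policy. With probability $1-\beta$, it is greedy throughout. With probability $\beta$, it follows $\mu^*$ until the episode would be cut, and is greedy afterwards. Express it as a uniformly random number in $\{0,\dots,m-1\}$ of single actions, followed by plans. Its flow $f^*$ has $c(f^*)=\beta G^*\le R$. Write $w^*=w_{f^*}$. Each time $t\ge m$ is the last step of a plan with probability $1/m$, so
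\begin{equation}\label{eq:dstar}
d^*(z)\le m\,w^*(z)q(z).
\end{equation}
Let $\Omega_s$ be the sum of $\omega(v)w^*(v)/\bar w(v)$ over nodes with root $s$. By \eqref{eq:design}, $\sum_s\Omega_s\le\Omega$. Both $P$ and $Q$ are $\bar K$-plausible, so \eqref{eq:plaus} and \eqref{eq:beta} give
\begin{equation}\label{eq:crude}
\sum_zd^*(z)e(z)^2\lesssim R/\bar B\lesssim\Gamma/M,\qquad \sum_zd^*(z)u(z)\lesssim N_k/M .
\end{equation}

\emph{Important leaves.} Call $z$ \emph{important} if $d^*(z)\ge L/\Gamma^2$. There are at most $\Gamma$ leaves. By Cauchy--Schwarz and \eqref{eq:crude}, the unimportant ones contribute $\lesssim\sqrt{L/M}$.

For an important leaf, \eqref{eq:design}, \eqref{eq:dstar}, \eqref{eq:crude} and $\Omega\le m\Gamma$ give
\begin{equation}\label{eq:imp}
q(z)\ge\frac1{m\Gamma^2},\qquad \bar w(z)\ge\frac{L}{m^2\Gamma^3},\qquad MLe(z)^2\lesssim\Gamma^3 .
\end{equation}
Fix a root $s$. Call routine $i$ \emph{active} if $w_i(s)\ge L/\Gamma^{7/2}$. If $i$ is active, every important leaf in its plan at $s$ is frequent. Moreover, for every important $z$ with root $s$,
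\begin{equation}\label{eq:inactive}
\sum_{i\text{ not active}}\alpha_iw_i(s)\le\bar w(z)/2 .
\end{equation}

\emph{What passing implies.} For frequent leaves, $n'(z)$ lies between $Md_i(z)/(16r)$ and $Md_i(z)/(8r)$. By Lemma~\ref{le:stat}, a run of routine $i$ at level $r$ that passes has
\begin{equation}\label{eq:pass}
\sum_{z\text{ frequent}}\kappa(z)d_i(z)\big(e(z)^2-128u(z)\big)\le64\,r\ell\sqrt J/M .
\end{equation}
Suppose that numbers $Y_i\in[0,\Gamma^4]$ are fixed before the routines are drawn, and that $Y_i>r$ implies that \eqref{eq:pass} is violated for some $\kappa$. We claim that w.h.p., if the test is passed, then
\begin{equation}\label{eq:levin}
\sum_i\alpha_iY_i\le\ell .
\end{equation}
By Markov's inequality, the routines skipped at level $r$ have $\alpha$-mass at most $1/(2r)$. So if $\alpha\{i:Y_i>r\}\ge1/r$, one of these routines is run with probability at least $1-e^{-\ell/2}$. Passing therefore implies $\alpha\{i:Y_i>r\}<1/r$ at every level. The claim follows from $Y_i\le1+\sum_rr\,\mathbb{I}\{Y_i>r\}$.

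\emph{The case $|\X|\le|\A|^2$.} By \eqref{eq:crude}, leaves with $e^2<256u$ contribute $\lesssim\sqrt{LN_k/M}$. Sort the other important leaves with root $s$ into classes
\[
\mathcal Z=\{z:\theta\le q(z)e(z)^2<2\theta\},
\]
where $\theta$ is a power of two. Since $u\ge1/T$ and \eqref{eq:imp} holds, there are $\lesssim\log T$ classes.

Fix a nonempty class. Put $Y_i=M\theta w_i(s)/(128\ell)$ if $i$ is active and its plan at $s$ contains a leaf of $\mathcal Z$, and $Y_i=0$ otherwise. Such a leaf has $d_i(e^2-128u)\ge w_i(s)\theta/2$, and $Y_i\le\Gamma^4$ by \eqref{eq:imp}. So \eqref{eq:levin} applies.

The sum of $\alpha_iw_i(s)$ over all routines whose plan at $s$ meets $\mathcal Z$ is exactly $p\,\bar w(s)$, with $p$ as in Lemma~\ref{le:hit}. This is at least $\bar w(z)$ for any $z\in\mathcal Z$. By \eqref{eq:inactive}, the active routines supply at least half of it. Hence
\[
p\,\bar w(s)\lesssim\ell^2/(M\theta).
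\]
Take $\varphi(z)=w^*(z)q(z)e(z)$ on $\mathcal Z$. Over all leaves extending a node $v$ of depth $j$, we have $\sum w^*(z)=|\X|^{m-j}w^*(v)$ and $\sum w^*(z)q(z)=w^*(v)q(v)$. Since $\varphi(z)\le w^*(z)\sqrt{2\theta q(z)}$, Cauchy--Schwarz gives
\[
\varphi(v)^2\le2\theta\,|\X|^{m-j}q(v)\,w^*(v)^2\le2\theta\,w^*(s)\,\omega(v)w^*(v).
\]
By Lemma~\ref{le:hit}, $\sum_{z\in\mathcal Z}\varphi(z)\lesssim\ell\sqrt{w^*(s)\Omega_s/M}$. Sum over classes and roots, using \eqref{eq:dstar}, $\sum_sw^*(s)\le L$ and $\sum_s\Omega_s\le\Omega$. The total is $\lesssim m\ell\log T\sqrt{L\Omega/M}\lesssim\ell^2\sqrt{L\Omega/M}$.

\emph{The case $|\X|>|\A|^2$.} With $\kappa$ as in \eqref{eq:kappa}, put
\[
Y_i=\frac{M}{64\ell\sqrt J}\Big[\mathbb{I}\{i\text{ active}\}\sum_{z\text{ important}}\kappa d_ie^2-128\sum_z\kappa d_iu\Big]^+ .
\]
The bracket is at most the left side of \eqref{eq:pass}. Also $Y_i\le\Gamma^4$, by \eqref{eq:imp} and $\sum_zd_i(z)\le L$. So \eqref{eq:levin} applies.

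We have $\sum_i\alpha_id_i=\bar wq$. The values $q(z)$ at root $s$ sum to $|\A|^m$, so \eqref{eq:kappa} gives $M\sum_z\kappa\bar wqu\le\sqrt J$. Together with \eqref{eq:inactive} and \eqref{eq:levin}, this yields
\[
\sum_{z\text{ important}}M\kappa\,\bar w\,q\,e^2\lesssim\ell^2\sqrt J .
\]
Next, $1/(M\kappa\bar w)\le1/(M\bar w)+|\A|^mu/\sqrt J$, and $(d^*)^2/q\le m\,w^*(s)d^*$ by \eqref{eq:dstar}. Summing over the important leaves with root $s$,
\[
\Big(\sum d^*e\Big)^2\lesssim\ell^2\sqrt J\sum\frac{(d^*)^2}{M\kappa\bar wq}\le\ell^2m\,w^*(s)\Big(\frac{m\Omega_s}{M}+|\A|^m\sum d^*u\Big).
\]
Take square roots, sum over $s$, and apply Cauchy--Schwarz. By \eqref{eq:crude} and $|\A|^mN_k\lesssim\Omega$, the total is $\lesssim m\ell\sqrt{L\Omega/M}$.
\end{IEEEproof}

\subsection{A Dynamic Programming Lemma}

We now turn this into a bound on $\lambda_Q$. For a candidate $(k,\hat H)$, put
\[
H_0=\min\{H,\hat H\},\qquad \gamma^*=\ell^6H_0^2\,N_k\,\rho^{\max\{0,K-k\}}/b .
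\]

\begin{lemma}\label{le:level}
W.h.p., if the tests of a phase with $\gamma\ge\gamma^*$ are passed, then its ripe model has $\lambda_Q\le\lambda^*+\gamma$.
\end{lemma}
\begin{IEEEproof}
Consider an episode of $\mu^*$, and let $V=\sum_{t\le\sigma}e(Z_t)$. Sum \eqref{eq:dp} over the episode once with $(\lambda^*,h^*)$ and once with $(\lambda_Q,h_Q)$, take expectations, and subtract. Doing so with $Q'=Q$ and with $Q'=P$ gives, respectively,
\begin{align}
(\lambda_Q-\lambda^*)\,\E_Q\sigma+G^*&\le CH\,\E_QV+3\Gamma,\label{eq:underQ}\\
(\lambda_Q-\lambda^*)\,\E_P\sigma+\E_PG&\le C\hat H\,\E_PV+3\Gamma .\label{eq:underP}
\end{align}
Let $\eta$ be the squared Hellinger distance between the two laws of the episode. By \eqref{eq:plaus}, Lemma~\ref{le:hel}(ii) and \eqref{eq:beta},
\[
\eta\lesssim\E_Q\bar U\le(G^*+R)\,\Gamma/\sqrt T .
\]
We have $G\le2T^{1/4}$ and $V\lesssim\sqrt{\sigma\bar U}\lesssim T^{1/4}\Gamma^{12}$. So Lemma~\ref{le:hel}(i) gives
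\[
\E_PG\ge G^*/2-(G^*+R)T^{-1/5},\qquad \hat H\,\E_PV\le2\hat H\,\E_QV+(G^*+R)T^{-1/5}.
\]
By Lemma~\ref{le:approx}, $\sqrt{L/M}\le R/\sqrt{b\gamma}$ and $\gamma\ge\gamma^*$,
\[
H_0\,\E_QV\lesssim(G^*+R)\Big(\frac{\Gamma m}{R}+\frac{\sqrt m}{\ell}\Big).
\]
The last factor tends to zero as $T$ grows, since $m\lesssim\log T$. Use \eqref{eq:underQ} if $H\le\hat H$, and \eqref{eq:underP} otherwise. For the corresponding expectation $\E$,
\[
(\lambda_Q-\lambda^*)\,\E\sigma+G^*/2\le(G^*+R)/4 .
\]
If $G^*\ge R$, this gives $\lambda_Q\le\lambda^*$. If $G^*<R$, then \eqref{eq:cut}, \eqref{eq:beta} and the bound on $\eta$ give $\E\sigma\ge L/2$ under both kernels. Then $\lambda_Q-\lambda^*\le R/(2L)\le\gamma$.
\end{IEEEproof}

\subsection{Average Cost Optimality}

\begin{theorem}\label{th:main}
Let $P$ have order $K$ and satisfy Assumption~\ref{as:gain}, and let $T\ge\max\{T_0,N_K^{1000},H^{1000}\}$. With probability at least $1-T^{-2}$, Algorithm~2 satisfies the following.
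\begin{enumerate}
\item[(i)] If $T\ge\tau^{1000}$, then $\Reg_T\le CH\rho^K\sqrt T\log^{14}T$.
\item[(ii)] Whatever $\tau$ is, $\Reg_T\le CHN_K\sqrt T\log^{14}T$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Finding the anchor takes at most $\sqrt T$ steps. The candidate with $k=K$ and $H\le\hat H<2H$ has budget $b^*\le2H\rho^K\sqrt T$. By Lemma~\ref{le:survive}, only candidates with $b\le b^*$ are run. Each of them has
\[
\gamma^*T\le\ell^6\,\frac{H_0^2}{\hat H}\,\rho^{\max\{k,K\}}\sqrt T\le\ell^6b^* .
\]
For the second inequality, use $H_0^2/\hat H\le H$ when $k\le K$. When $k>K$, use $H_0^2/\hat H\le\hat H$ and $b\le b^*$.

We claim that in every phase
\[
\bar\lambda\le\lambda^*+4\ell(\gamma+\gamma^*).
\]
This is trivial if $\gamma=1$ or $\gamma^*\ge1$. Otherwise, some earlier phase of the same candidate had an accuracy $\gamma'$ with $\gamma^*\le\gamma'\le2\max\{\gamma,\gamma^*\}$. By Lemma~\ref{le:level}, it left $\bar\lambda\le\lambda^*+(\ell+1)\gamma'$, which proves the claim.

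The regret of a phase is therefore at most its account plus $4\ell\gamma^*$ times its length. The account is at most $2\ell^5b^*$. There are at most $\ell$ candidates, each with at most $\ell$ phases. So the regret up to time $T$, or up to the first failure of homing, is $\lesssim\ell^7b^*$.

In case (i), homing does not fail, by Lemma~\ref{le:home}. In case (ii), Lemma~\ref{le:alg1} bounds the regret after a failure, and $\rho^K\le N_K$.
\end{IEEEproof}

This recovers the convergence asserted in \cite{FMVW}, with a rate and without tuning.

\begin{corollary}\label{co:as}
Run Algorithm~2 afresh on consecutive blocks of lengths $2,4,8,\dots$. For every kernel of finite order that satisfies Assumption~\ref{as:gain}, almost surely
\[
\frac1n\sum_{t\le n}g_t=\lambda^*+O\big(n^{-1/2}\log^{14}n\big).
\]
\end{corollary}
\begin{IEEEproof}
Theorem~\ref{th:main} bounds the regret of each long block from above. By \eqref{eq:bellman}, \eqref{eq:dp} and the Azuma--Hoeffding inequality, w.h.p.\ the regret over every interval in a block of length $T$ is at least $-CH\sqrt{T\log T}$. These two facts bound all partial sums within the block on both sides. Apply the Borel--Cantelli lemma and sum over the blocks.
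\end{IEEEproof}

\subsection{On the Rate of Convergence}

We now show that the base $\rho$ is optimal. Number the symbols of each alphabet $1,2,\dots$, and take the cost $g_t=\mathbb{I}\{X_{t+1}=1\}$. Let $\mathcal P_K$ be the set of kernels that have some order $j\le K$, satisfy Assumption~\ref{as:gain} with $H=1$, and have $\tau\le N_j$. For a given algorithm, which may be randomized and may know $T$, let $r_K$ be the supremum of $\E\,\Reg_T$ over $\mathcal P_K$ and over initial states.

\begin{theorem}\label{th:lower}
If $K\ge3$ and $T\ge\max\{T_0,N_K^4\}$, then every algorithm has $r_1r_K\ge\rho^KT/\ell^6$.
\end{theorem}

Suppose that an algorithm achieves $r_K\le C'\varrho^K\sqrt T\log^{C'}T$ for all $K$ and all $T\ge\max\{C',N_K^{C'}\}$, where $C'\ge4$ is fixed. Taking $T=\lceil N_K^{C'}\rceil$ and letting $K\to\infty$ shows that $\varrho\ge\rho$. Algorithm~2 achieves $\varrho=\rho$. Note also that $\rho>\sqrt{|\X||\A|}$ unless $|\X|=|\A|$.

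\begin{IEEEproof}
Let $p_\delta$ give the symbols $1$ and $2$ the probabilities $(1+\delta)/|\X|$ and $(1-\delta)/|\X|$, and every other symbol the probability $1/|\X|$. Its expected cost is $(1+\delta)/|\X|$. Kernels of this form in which $\delta$ depends only on the action are bandit problems, so the usual two-point argument gives $r_1\ge c\sqrt T$.

Since $r_K\ge r_1$, we may assume that $r_1^2\le\rho^KT/\ell^6$. Put
\[
\epsilon=\frac{\rho^K}{r_1\ell^5},\qquad \epsilon'=2K\epsilon,\qquad n_0=\frac{8|\X|r_1}{\epsilon}.
\]
Then $\epsilon\le T^{-1/4}$, $n_0\le T/(4K)$ and $n_0\epsilon'^2\lesssim\rho^K/\ell^4$. All entries of the initial state are $1$.

\emph{The kernels.} The kernel $P_0\in\mathcal P_1$ uses $\delta=0$ after action $1$, and $\delta=\epsilon$ after any other action. Let $\mathcal E$ be the event that actions other than $1$ are taken at most $n_0$ times. Each such action has regret $\epsilon/|\X|$ under $P_0$. So their expected number is at most $n_0/8$, and $P_0(\mathcal E)\ge7/8$.

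An alternative kernel is specified by a password $\phi$ and signs $\varsigma$. The password assigns an action to every string $(x_2,a_2,\dots,x_j)$ with $2\le j\le K-1$. A sign $\varsigma(y)=\pm1$ is assigned to every string $y=(x_2,a_2,\dots,a_{K-1},x_K)$. The state $(x_1,a_1,y)$ is \emph{primed} if $a_1=2$ and $a_j=\phi(x_2,a_2,\dots,x_j)$ for $2\le j\le K-1$. The alternative agrees with $P_0$ except in primed states. There, actions $1$ and $2$ have $\delta$ shifted by $\varsigma(y)\epsilon'$ and $-\varsigma(y)\epsilon'$, respectively.

Each alternative lies in $\mathcal P_K$. Repeating action $1$ reaches the all-ones state in expected time at most $2K|\X|^K\le N_K$. To bound the span, note that any two rows of the kernel are within $2\epsilon'$ in total variation. From one state we can copy, for $K$ steps, the actions that are optimal from another, with the observations coupled. The two states then coincide except with probability $2K\epsilon'$. So the span $\mathsf s$ of any discounted cost-to-go function satisfies $\mathsf s\le2K\epsilon'(1+\mathsf s)$. Letting the discount factor tend to one gives a solution of \eqref{eq:bellman} with span at most $4K\epsilon'\le1$.

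\emph{Regret on $\mathcal E$.} Consider the policy that spells the password, takes the favorable action whenever the state is primed, and then starts again. It has $\delta\le\epsilon$ at every step, and $\delta\le\epsilon-\epsilon'$ at least once in every $K$ steps. Hence $\lambda^*\le(1-\epsilon)/|\X|$.

On $\mathcal E$, at most $n_0$ states are primed. So the conditional mean costs exceed $\lambda^*$ by a total of at least $(\epsilon T-\epsilon'n_0)/|\X|\ge\epsilon T/(2|\X|)$.

Consider the sum over $t$ of the first term of \eqref{eq:dp}, with $(\lambda^*,h^*)$ and the true kernel. It is nonnegative, and its mean is within $4K\epsilon'$ of $\E\,\Reg_T$. It differs from the total excess just bounded by a martingale and a telescoping sum in $h^*$, whose expected absolute value is at most $4K\epsilon'(\sqrt T+1)$. So if some alternative gives $\mathcal E$ probability at least $1/2$, then
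\[
r_K\ge\frac{\epsilon T}{4|\X|}-4K\epsilon'(\sqrt T+2)\ge\frac{\epsilon T}{8|\X|},
\]
which proves the theorem.

Draw all entries of $\phi$ and $\varsigma$ independently and uniformly. It remains to show that the resulting mixture gives $\mathcal E$ probability at least $1/2$.

\emph{The case $|\X|\le|\A|$.} A state with $a_1=2$ is primed with probability $|\A|^{2-K}$. So the Kullback--Leibler divergence from the law of the history under $P_0$ to its law under the alternative is, on average, $\lesssim\epsilon'^2n_0|\A|^{-K}\lesssim\ell^{-4}$. Pinsker's inequality finishes this case.

\emph{The case $|\X|>|\A|$.} We work under $P_0$ and bound the likelihood ratio of the mixture from below. A \emph{query} of $y$ is a step at which the state is $(x_1,2,y)$ and the action is $1$ or $2$. If the state is primed, a query multiplies the likelihood ratio by $1+\varsigma(y)\zeta$. Here $\zeta$ is determined by the action and the next observation, has conditional mean zero, and satisfies $|\zeta|\le2\epsilon'$. Put
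\[
\Lambda_y=\tfrac12\prod(1+\zeta)+\tfrac12\prod(1-\zeta),
\]
with products over the queries of $y$ so far. For a string $v=(x_2,a_2,\dots,x_j,a_j)$, define
\[
\Lambda_v=\prod_x\Lambda_{(v,x)}\quad(j=K-1),\qquad
\Lambda_v=\prod_x\frac1{|\A|}\sum_a\Lambda_{(v,x,a)}\quad(1\le j<K-1).
\]
For $j=1$ the string is empty, and $\Lambda_\emptyset$ is the likelihood ratio of the mixture.

After any given time, a given string of $K-1$ observations follows with probability at most $2|\X|^{1-K}$. Split the first $n_0$ uses of action $2$ into $K$ classes by their index modulo $K$. Within a class, the windows that follow are disjoint. By a Chernoff bound, w.h.p.\ each observation string follows at most $n_1=8n_0|\X|^{1-K}+K\ell$ of these uses. In the present case $\rho/|\X|=\min\{1,|\A|/\sqrt{|\X|}\}$. Using $T\ge N_K^4$, we get
\begin{equation}\label{eq:snr}
n_1\epsilon'^2\lesssim\ell^{-4}\min\big\{1,|\A|/\sqrt{|\X|}\big\}^K .
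\end{equation}

A query multiplies $\Lambda_y$ by $1+\zeta\tanh(\sum\operatorname{artanh}\zeta')$, where the sum is over the earlier queries of $y$. By the Azuma--Hoeffding inequality and \eqref{eq:snr}, w.h.p.\ this sum has absolute value $\lesssim\epsilon'\sqrt{n_1\ell}$ during the first $n_1$ queries of every $y$.

Stop the process when $\mathcal E$ or one of these two bounds fails, or when some $|\log\Lambda_v|$ exceeds $1/K$. Until then, each term in one of the sums over $a$ is at most a fraction $e^{2/K}/|\A|$ of that sum. So a query extending a string $v$ of index $j$ changes $\Lambda_v$ by a relative amount that has conditional mean zero and absolute value
\[
\lesssim\epsilon'^2\sqrt{n_1\ell}\;|\A|^{j-K}.
\]
There are $\lesssim n_1|\X|^{K-j}$ such queries. By \eqref{eq:snr}, the squares of these bounds sum to
\[
\lesssim\ell\,(n_1\epsilon'^2)^2\big(|\X|/|\A|^2\big)^{K-j}\lesssim\ell^{-7}.
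\]
The Azuma--Hoeffding inequality now gives $|\log\Lambda_v|\le1/\ell<1/K$ for all $v$, up to and including the stopping time, w.h.p.

Thus on $\mathcal E$, apart from an event of probability at most $T^{-2}$, the process is never stopped and $\Lambda_\emptyset\ge e^{-1/K}$. The mixture gives $\mathcal E$ probability at least $e^{-1/3}(7/8-T^{-2})>1/2$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

For an environment with unknown finite memory, the best possible regret of order $\sqrt T$ grows with the memory as $\rho^K$, where $\rho$ is given by \eqref{eq:rho}. Not knowing the memory costs an exponential factor unless the two alphabets have the same size.

Three questions remain. First, the sharp bound requires a horizon that is polynomial in the hitting time $\tau$. Under Assumption~\ref{as:gain} alone, we have shown only that the optimal base lies between $\rho$ and $|\X||\A|$. Second, we have not determined the optimal dependence on $H$, which is $\sqrt H$ when the order is known. Third, our results are statistical. We make no claim that the algorithms are computationally efficient, and we have not tried to reduce the exponents $1000$ and $14$. A scheme with the optimal base and the simplicity of active LZ would be valuable.

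\appendices

\section{Proof of Lemma~\ref{le:hel}}\label{app:hel}

For the first part of (i), center $f$ at $pf$, write $p-q=2\sqrt p(\sqrt p-\sqrt q)-(\sqrt p-\sqrt q)^2$, and apply Cauchy--Schwarz. For the second, the triangle inequality in $L^2$ gives $\sqrt{pf}\le\sqrt{qf}+\sqrt{F\Hel}$.

For (ii), let $\Lambda$ be the running likelihood ratio of $Q$ to $P$, and let $\psi(x)=2x/(1+x)\le\sqrt x$. If a step multiplies $\Lambda$ by $y$, then
\[
\psi(\Lambda y)-\psi(\Lambda)=\frac{2\Lambda(y-1)}{(1+\Lambda)^2}-\frac{2\Lambda^2(y-1)^2}{(1+\Lambda)^2(1+\Lambda y)}.
\]
The subtracted term is at most $2(y-1)^2/(1+y)$. Let $\Hel_t$ be the squared Hellinger distance between the two laws of this step. Under $P$, the conditional mean of $y-1$ lies in $[-\Hel_t,0]$, and that of $(y-1)^2/(1+y)$ is at most $2\Hel_t$. So $\psi(\Lambda)$ decreases by at most $5\Hel_t$ in conditional mean.

At the end of the episode, $\E_P\sqrt\Lambda\ge\E_P\psi(\Lambda)\ge1-5\,\E_P\sum_t\Hel_t$. The distance between the two laws of the episode equals $2-2\,\E_P\sqrt\Lambda$. This gives the bound with $\E_P$, and the other follows by symmetry.

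\section{Proof of Lemma~\ref{le:alg1}}\label{app:alg1}

If $2HN_K>\sqrt n$, the bound is trivial. Otherwise there is a candidate $(K,\hat H)$ with $H\le\hat H<2H$. We show that w.h.p.\ it is never retired.

This suffices. While that candidate is available, the value of $\lambda+\mathrm{pen}$ chosen by the algorithm is at most the $\lambda$ of the lemma plus $2HN_K/\sqrt n$. The sum in the lemma is therefore at most $2HN_K\sqrt n$ plus the total of all accounts. There are at most $\ell/2$ accounts, and each is at most $\ell^2\sqrt n+1$.

Write $N=N_K$. Consider the first $n'$ steps taken under the candidate $(K,\hat H)$; all sums below are over these steps. Let $(Q,\lambda,h)$ now denote the choice in force at a given step, and let $u_t$ be the value of $u_K(Z_t)$ when that choice was made. By the doubling rule, the steps form $\lesssim N\log T$ intervals with a fixed choice, and $\sum u_t\lesssim N\ell\log T$. Put
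\[
V=\sum\Var_P\big(g_t+h(S_{t+1})\mid Z_t\big),\qquad W=\sum\big|P[g+h](Z_t)-Q[g+h](Z_t)\big| .
\]
Let $\theta=N/(C_1\sqrt n)$ for a large constant $C_1$, so that $\theta\hat H\le1/C_1$. By \eqref{eq:plaus} and Lemma~\ref{le:hel}(i),
\begin{equation}\label{eq:W}
W\le\theta V+CN\ell\log T/\theta .
\end{equation}
By \eqref{eq:cert}, \eqref{eq:dp} and Freedman's inequality,
\begin{equation}\label{eq:acct}
\sum(g_t-\lambda)\le W+\theta V+C\log T/\theta+C\hat HN\log T .
\end{equation}

It remains to bound $V$. Let $\bar h=\hat H-h$, write $P\bar h$ for the conditional mean of $\bar h(S_{t+1})$, and let $V'$ be the sum of its conditional variances. Then $V\le2n'+2V'$, and
\[
V'=\sum\big(P\bar h^2-\bar h(S_{t+1})^2\big)+\sum\big(\bar h(S_{t+1})^2-\bar h(S_t)^2\big)+\sum\big(\bar h(S_t)^2-(P\bar h)^2\big).
\]
The first sum is a martingale whose conditional variances total at most $4\hat H^2V'$. W.h.p.\ it is at most $V'/2+C\hat H^2\log T$. The second telescopes within each interval, and is $\lesssim\hat H^2N\log T$. For the third, \eqref{eq:cert} gives
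\[
\bar h(S_t)-P\bar h\le1+\big|P[g+h](Z_t)-Q[g+h](Z_t)\big| ,
\]
so that sum is at most $2\hat H(n'+W)$.

Hence $V\lesssim\hat Hn'+\hat H^2N\log T+\hat HW$. For $C_1$ large, \eqref{eq:W} lets us absorb the term $\theta\hat HV$, which leaves $V\lesssim\hat Hn'+\hat HN\ell\log T/\theta$. Substituting into \eqref{eq:W} and \eqref{eq:acct},
\[
\sum(g_t-\lambda)\le C\theta\hat Hn'+CN\ell\log T/\theta .
\]
For $C_1$ large, the first term is at most $n'\cdot\mathrm{pen}$. The second is $\lesssim\ell\log T\sqrt n$, which is less than $\ell^2\sqrt n$. So the account never reaches its limit.

The argument used only that the cost lies in $[0,1]$ and is a function of the cell and the next observation. It therefore applies to the homing cost as well.

\end{document}
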